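\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp Limits on the Future Lifetime of the Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

The past expansion of a flat universe, together with a bound $\mu$ on the
tachyonic masses of its dark energy fields, is shown to give a sharp lower
limit on the time left before a Big Crunch.  The limit holds for any number of
canonical scalar fields, any potential obeying the mass bound, and any initial
conditions.  Suppose that the Hubble constant is at most 2\% below the value
inferred from the microwave background for a cosmological constant, and that
two mild conditions on the past hold.  Then more than 34 billion years remain
if $\mu=0$, and more than 14 billion years if $\mu$ is twice the Hubble rate.
For concave potentials and fields starting at rest, the argument reverses and
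gives a sharp upper limit.

\end{abstract}

\maketitle

\section{Introduction}

How much time does the universe have left?  If the dark energy is the potential
energy of scalar fields, the answer depends on a part of the potential that the
fields have not yet visited.  Any limit therefore needs a hypothesis about that
part, and the usual hypothesis is a formula for the potential of a single
field.

I show here that an inequality on the second derivatives of the potential is
enough, for any number of fields.  I first derive a sharp lower limit on the
lifetime, then bound it in closed form and express it through observed
distances, and finally obtain a matching upper limit.

\section{Lower limits from the past expansion}

Most existing limits are for one field in a linear potential.  Kallosh
\emph{et al.}\ \cite{KKLLS} found about 10 Gyr, Wang \emph{et al.}\ \cite{WKLS}
24 Gyr, and Rubin \emph{et al.}\ \cite{Rubin} 17 Gyr.  Page \cite{Page}
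tabulated the lifetime against the present equation of state $w_0$ and obtained
26 Gyr from $w_0\le-0.78$.  The later constraint $w_0<-0.82$ \cite{Dhawan}
gives just under 30 Gyr in his fitting formula.  Other particular potentials
have been studied in \cite{ASS,LQT,KLSY}, and Andrei, Ijjas, and Steinhardt
\cite{AIS} showed that one which steepens quickly can end the expansion within
a fraction of a Hubble time.

Page also stated, without proof, that for given $\Omega_{m0}$ and $w_0$ the
linear potential has the smallest ratio of future to past lifetime among all
potentials with $V''\ge0$.  (He calls these non-convex; I use the mathematical
convention and call them convex.)  Section III shows that this fails if the
field may reverse direction.  The limit derived now allows reversals, curved
paths in field space, and negative $V''$.

With $8\pi G/3=c=1$, consider a spatially flat Friedmann universe containing
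dust, $\rho_d=\rho_{d0}/a^3>0$, radiation, $\rho_r=\rho_{r0}/a^4\ge0$, and
canonical fields $\phi\in\mathbb{R}^n$ with speed $v=|\dot\phi|$ and energy
density $\rho_s=\frac12v^2+V(\phi)$:
\begin{gather}
H^2=\rho_d+\rho_r+\rho_s,\qquad \frac{d}{dt}(a^3\dot\phi)=-a^3\nabla V,
\nonumber\\
\dot\rho_s=-3Hv^2,\qquad
\dot H=-\tfrac32\left(\rho_d+\tfrac43\rho_r+v^2\right).
\label{eom}
\end{gather}
A subscript 0 denotes the present, with $a_0=1$ and $H_0>0$, and
$t_c\le\infty$ is the further time for which the solution exists.  Assume that
$V$ is $C^2$ and that every eigenvalue of its Hessian is at least $-\mu^2$, so
that for any two points $\phi$ and $\psi$,
\begin{equation}
V(\psi)\ge V(\phi)+\nabla V(\phi)\cdot(\psi-\phi)-\tfrac12\mu^2|\psi-\phi|^2.
\label{hess}
\end{equation}
Convex potentials have $\mu=0$, and any finite sum of axion cosines has finite
$\mu$.

Choose any earlier time $t_1$, and put $p=a_1^3v_1$ and
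$\ell(t)=\int_{t_1}^t v\,dt'$.  If $\phi$ and $v$ stay finite at the Big Bang,
as in \cite{Page}, one may take $t_1$ to be the Big Bang, with $p=0$.  Define
a weight $W$ by
\begin{equation}
\dot W=a^3f,\qquad \dot f=\mu^2\sigma,\qquad \sigma\equiv W/a^3,\qquad
W(t_1)=0,\quad f(t_1)=1.
\label{weight}
\end{equation}
For $\mu=0$, $W$ is the 4-volume per unit comoving volume,
$S(t)=\int_{t_1}^ta^3dt'$.  Since $H$ decreases and $f$ does not,
$3HW\le f\int_{t_1}^t3Ha^3dt'\le fa^3$ when $H>0$, and $3HW\le fa^3$ is trivial
when $H\le0$.  Hence
\begin{equation}
\dot\sigma=f-3H\sigma\ge0,
\label{sigma}
\end{equation}
and $A\equiv W\sigma^2$ increases, with $\dot A/A=3\dot W/W-6H$.

Now average Eq.~(\ref{hess}) over the past with weight $\dot W$.  (Averaging
tangent planes along a damped trajectory is a known device in convex
optimization \cite{SBC,DO}.)  Take $\psi=\phi(t)$ and $\phi=\phi(t')$, and write
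$d(t')=\phi(t)-\phi(t')$.  The field equation and two integrations by parts
give, with integrals over $t_1<t'<t$,
\begin{align}
\int\dot W\,\nabla V\cdot d\;dt'
&=a_1^3\dot\phi_1\cdot d(t_1)+\int\left(\mu^2W\dot\phi\cdot d-\dot Wv^2\right)dt'
\nonumber\\
&=a_1^3\dot\phi_1\cdot d(t_1)+\int\dot W\left(\tfrac12\mu^2|d|^2-v^2\right)dt'.
\end{align}
The $\mu^2$ term cancels the one in Eq.~(\ref{hess}), which is the reason for
the choice (\ref{weight}).  Since $|d(t_1)|\le\ell$, what remains is
$WV\ge\int\dot W(V-v^2)\,dt'-p\ell$, or
$\int(W\dot V+\dot Wv^2)\,dt'\ge-p\ell$.  Substituting
$\dot V=-\frac{d}{dt}(\frac12v^2)-3Hv^2$ and integrating by parts again gives
\begin{equation}
Wv^2\le Y\equiv X+2p\ell,\qquad
X(t)\equiv\int_{t_1}^t v^2\left(3\dot W-6HW\right)dt'.
\label{key}
\end{equation}
The potential and the direction of motion have both dropped out.

This inequality controls the future.  It implies
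\begin{equation}
\dot Y=Wv^2\frac{\dot A}{A}+2pv\le Y\frac{\dot A}{A}+2p\sqrt{\frac YW},
\qquad\text{so}\qquad
\frac{d}{dt}\frac YA\le\frac{2pa^3}{W^2}\sqrt{\frac YA}.
\label{mono}
\end{equation}
Also $\int_{t_0}^ta^3W^{-2}dt'=\int dW/(fW^2)\le1/(f_0W_0)$ and $A_0=W_0^3$.
Integrating Eq.~(\ref{mono}) and using $v\le\sigma\sqrt{Y/A}$, we get for all
$t\ge t_0$
\begin{equation}
v\le\bar v\equiv\bar v_0\frac{\sigma}{W_0},\qquad
\bar v_0\equiv\sqrt{\frac{Y_0}{W_0}}+\frac{p}{f_0}.
\label{vbar}
\end{equation}
Define also the effective slope $\bar F=\bar v_0f/W_0$.  The numbers $\bar v_0$
and $\bar F_0$ are fixed by $\mu$, the matter content, and the expansion
between $t_1$ and $t_0$, because the last of Eqs.~(\ref{eom}) gives $v$ in
terms of $\dot H$.

Compare this universe with one having a single field $x$, rolling from $x=0$
down the inverted parabola $V=\mathrm{const.}-\bar F_0x-\frac12\mu^2x^2$ with
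initial speed $\bar v_0$.  Give it the same $H_0$, $\rho_{d0}$, and
$\rho_{r0}$, which fixes the constant.  With $F=-dV/dx$, it obeys
\begin{equation}
\frac{d\ln a}{dt}=H,\quad
\dot H=-\tfrac32\left(\rho_d+\tfrac43\rho_r+v^2\right),\quad
\dot v=F-3Hv,\quad \dot F=\mu^2v.
\label{model}
\end{equation}
Call its future lifetime $T_\mu$.

In the variables $Z=(\ln a,H,-v,-F)$, Eqs.~(\ref{model}) read $\dot Z=G(Z)$,
with $\partial G_i/\partial Z_j\ge0$ for $i\ne j$ on the convex region
$v\ge0$.  Kamke's comparison theorem \cite{Kamke} then says that if
$\dot Z\ge G(Z)$, $\dot{\tilde Z}\le G(\tilde Z)$, and initially
$Z\ge\tilde Z$, all componentwise, then $Z\ge\tilde Z$ as long as both exist.
By Eqs.~(\ref{weight}), (\ref{sigma}), and (\ref{vbar}), the quantities
$Z=(\ln a,H,-\bar v,-\bar F)$ of the true universe obey $\dot Z\ge G(Z)$.
Its $a$ and $H$ therefore stay at least as large as those of the parabolic
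model, and its $v$ stays no larger.  On any interval shorter than $T_\mu$ this
keeps $\ln a$, $H$, $\phi$, and $\dot\phi$ bounded, so the solution continues.

We have thus proved the main result: \emph{for any number of fields, any
potential obeying Eq.~(\ref{hess}), and any initial conditions,}
\begin{equation}
t_c\ge T_\mu.
\label{main}
\end{equation}
The limit is sharp for every $\mu$.  A field released from rest at $t_1$ on a
parabola with $V''=-\mu^2$, at a point of slope $g$, has $v=g\sigma$, $F=gf$,
and $Y=g^2A$.  It is then its own comparison model, and Eq.~(\ref{main}) is an
equality.

\section{Lower limits in closed form}

The radiation can be removed from the comparison at little cost.  Since
neither $\sigma$ nor $W$ decreases,
$\sigma/W_0\ge\max(1,a^{-3})\ge a^{-2}$ in the future.  Hence
$v^2+\frac43\rho_r\le(\hat v\sigma/W_0)^2$, where
\begin{equation}
\hat v^2\equiv\bar v_0^2+\tfrac43\rho_{r0},\qquad
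\hat F\equiv\hat vf_0/W_0.
\end{equation}
By the comparison theorem, the true universe lasts at least as long as any
dust and single-field model with $\dot F\ge\mu^2v$ whose starting values obey
\begin{equation}
H\le H_0,\qquad \rho_d\ge\rho_{d0},\qquad v\ge\hat v,\qquad F\ge\hat F.
\label{start}
\end{equation}

First take $\mu=0$, a constant $F>0$, and $v>0$.  Write $H=h\sqrt{F/3}$,
$v=y\sqrt{F/3}$, and $\rho_d=rF/3$, and let a prime denote the derivative with
respect to $\sqrt{3F}\,t$.  Then
\begin{equation}
h'=-\tfrac12(r+y^2),\qquad y'=1-hy,\qquad r'=-hr.
\end{equation}
Let $B(y)=2y^4/(4+3y^2)$.  Wherever $y'=B$ we have $h=(1-B)/y$, and so
\begin{equation}
(y'-B)'=\frac{y(r+y^2)}{2}-\left(\frac{1-B}{y}+\frac{dB}{dy}\right)B
=\frac{yr}{2}+\frac{3y^5(y^2-4)^2}{2(4+3y^2)^3}>0.
\end{equation}
Thus $y'\ge B>0$ persists if it holds at the start.  Differentiation shows that
\begin{equation}
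L\equiv\frac{2h}{y^2}-\frac{4}{3y^3}-\frac ry
+\frac{4}{\sqrt3}\arctan\frac{2}{\sqrt3\,y}
\qquad\text{obeys}\qquad
L'=-1+\frac{4y'(y'-B)}{y^4}\ge-1.
\end{equation}
The model can end only with $h\to-\infty$.  There $\limsup L\le0$, whether the
increasing function $y$ stays bounded or diverges.  The rescaled lifetime is
therefore at least the starting value of $L$.  Restoring units, for any
starting values obeying Eq.~(\ref{start}) and
$F-3Hv\ge18v^4/(4F+9v^2)$,
\begin{equation}
t_c\ge\frac{2H}{3v^2}-\frac{4F}{27v^3}-\frac{\rho_d}{Fv}
+\frac{4}{3\sqrt F}\arctan\frac{2\sqrt F}{3v}.
\label{closed}
\end{equation}

For $\mu>0$ one can use a known solvable family \cite{solv}.  Let
$\lambda=3/\sqrt2$, $V=c_0+c_+e^{\lambda x}+c_-e^{-\lambda x}$,
$\xi=a^{3/2}e^{\lambda x/2}$, and $\eta=a^{3/2}e^{-\lambda x/2}$.  With dust
alone, the equations for $\ddot x$ and $\dot H$ become
\begin{equation}
\ddot\xi=\tfrac94(c_0\xi+2c_-\eta),\qquad
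\ddot\eta=\tfrac94(c_0\eta+2c_+\xi),
\label{lin}
\end{equation}
and the Friedmann equation fixes the amount of dust.  Start at $x=0$ with
$c_-=0$ and $c_+=-b$, where $\lambda b\ge\hat F$ and $\lambda^2b\ge\mu^2$.
Then $\dot F\ge\mu^2v$, as required.  In terms of the starting values,
$c_0=H^2-\rho_d-\frac12v^2+b$, which can be made positive by the choice of
$b$.  With $k=\frac32\sqrt{c_0}$, $\theta=k(t-t_0)$, and
$\alpha_\pm=(3H\pm\lambda v)/(2k)$, the solution is
$\xi=\cosh\theta+\alpha_+\sinh\theta$ and
\begin{equation}
\frac{\eta}{\cosh\theta}=1+\alpha_-\tanh\theta
-\frac{b}{c_0}\left[\theta\tanh\theta+\alpha_+(\theta-\tanh\theta)\right].
\label{eta}
\end{equation}
For a starting $H>0$, $\xi$ stays positive and $\eta/\xi$ decreases.  Hence
$t_c>\theta/k$ for any $\theta>0$ at which the right side is positive.

Equations (\ref{lin}) also show why $\bar v_0$ cannot be replaced by the
instantaneous speed, that is, by $w_0$.  For $\nu>\omega>0$, the convex
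potential $V=\frac29[(\nu^2-\omega^2)\cosh\lambda x-\nu^2-\omega^2]$ has the
solutions (with $a$ not normalized)
\begin{equation}
\xi,\ \eta=\frac{\sin\omega t}{\omega}\pm q\,\frac{\sin\nu t}{\nu},
\qquad 0<q<1.
\end{equation}
These start at rest at the Big Bang, $t=0$, and have
$\rho_da^3=\frac49(1-q^2)$.  Choose $\omega t_0=3/2$, and choose
$\nu t_0\in(\pi,3\pi/2)$ so that $\nu\cot\nu t_0=\omega\cot\omega t_0$.  Then
$\xi,\eta>0$ for $0<t\le t_0$, $H_0=\frac23\omega\cot\omega t_0>0$, and
$\dot x_0=0$.  As $q$ goes from 0 to 1, $\Omega_{m0}=\rho_{d0}/H_0^2$ goes
continuously from $\sec^2\omega t_0$ to 0, so some $q$ gives Page's value 0.27,
with $w_0=-1$.  The linear model with these parameters lasts forever.  Here,
however, $\xi+\eta$ vanishes at $t=\pi/\omega$, so
$t_c\le(2\pi/3-1)t_0$, which is under 15 Gyr for $t_0=13.7$ Gyr.  This model
does not resemble our universe, but it is its past expansion that excludes it.

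\section{Lower limits from observed distances}

To connect $\bar v_0$ with observations, assume that $\rho_{s0}>0$ and that
between $t_1$ and $t_0$
\begin{equation}
3v^2\le\rho_d+2\rho_s.
\label{mild}
\end{equation}
This holds whenever the dark energy has $w\le-1/3$, and for any $w\le1$ while
$\rho_s\le\rho_d/4$.  It places no restriction on the future.

Take $\mu=0$ first, so that $X_0=\int v^2(3a^3-6HS)\,dt$.  In the first term
use $3v^2=-2\dot H-3\rho_d-4\rho_r$, and in the second use
$-3Hv^2=\dot\rho_s$.  Integrating each by parts gives
\begin{gather}
X_0=2a_1^3H_1-2H_0+I[H],\qquad S_0=S[H]\equiv\int_{a_1}^1\frac{a^2da}{H},
\nonumber\\
I[H]\equiv\int_{a_1}^1\left(4H+\frac{2\rho_{s0}-\rho_d-2\rho_r}{H}\right)a^2da.
\label{XI}
\end{gather}

Let $\tilde H(a)$ be a second history with the same dust and radiation, obeying
Eq.~(\ref{mild}) and having $\tilde\rho_{s0}\ge\rho_{s0}$.  Let
$\Delta=D-\tilde D$ be the difference of the comoving distances
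$D(a)=\int_a^1da'/(a'^2H)$.  Keeping the true $\rho_{s0}$ in the functional
$I$, we have
\begin{gather}
I[H]-I[\tilde H]=\int_{a_1}^1\kappa\,\frac{d\Delta}{da}\,da,\qquad
S[H]-S[\tilde H]=-\int_{a_1}^1a^4\frac{d\Delta}{da}\,da,\nonumber\\
\kappa\equiv a^4\left(4H\tilde H-2\rho_{s0}+\rho_d+2\rho_r\right)>0.
\end{gather}
By Eq.~(\ref{mild}),
\begin{equation}
\frac{d\ln(a^2H)}{d\ln a}=\frac{\rho_d+4\rho_s-3v^2}{2H^2}
\ge\frac{\rho_{s0}}{H^2},
\end{equation}
and likewise for $\tilde H$.  Therefore
$d(4a^4H\tilde H)/d\ln a\ge4a^4\rho_{s0}(\tilde H/H+H/\tilde H)\ge8a^4\rho_{s0}$,
so $\kappa$ increases with $a$.  Since $\Delta(1)=0$, integration by parts
gives
\begin{equation}
\Delta\ge0\text{ for all }a\quad\Longrightarrow\quad
I[H]\le I[\tilde H],\quad S[H]\ge S[\tilde H].
\label{dist}
\end{equation}
Both inequalities reverse if $\Delta\le0$.

As a first application, let the fields start at rest at the Big Bang, and take
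$t_1$ there.  Let $\tilde H$ be one of Page's linear models, with the same
$H_0$ and matter content and with $w_0\le-1/3$.  It obeys Eq.~(\ref{mild})
because its $v$ increases and its $\rho_s$ decreases.  If $\Delta\ge0$, then
$\bar v_0=(X_0/S_0)^{1/2}$ and $\bar F_0=(X_0/S_0^3)^{1/2}$ are no greater than
the speed and slope of that model.  This gives a sharp replacement for Page's
statement, valid for any number of fields: \emph{under these conditions, a
universe with a convex potential, whose distances are nowhere smaller than
those of the linear model, lasts at least as long as the linear model.}

The second application needs only one distance and leaves the initial
conditions free.  Take $t_1$ at last scattering.  Let $\tilde H$ be the
$\Lambda$CDM history with the same dust and radiation densities and the same
$D(a_1)$.  Its Hubble constant $H_\Lambda$ is essentially the one reported by
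$\Lambda$CDM fits to the microwave background.  Since
$H^2-\tilde H^2=\rho_s-\rho_\Lambda$ never increases and $\Delta$ vanishes at
both ends, $\Delta$ rises and then falls.  Thus $\Delta\ge0$ and
$H_0\le H_\Lambda$, which are known consequences of the null energy condition
\cite{LC}.

Choose units with $H_\Lambda=1$, and put $H_0=1-\delta$,
$S_\Lambda=S[\tilde H]$, and $\epsilon=a_1^3H_1$.  The $\Lambda$CDM model has
$X=0$, so Eq.~(\ref{XI}) applied to it gives
$I[\tilde H]=2-2a_1^3\tilde H_1-2(1-H_0^2)S_\Lambda$.  Equation (\ref{mild})
gives $v\le\sqrt{2/3}\,H$, and hence $p\le\sqrt{2/3}\,\epsilon$ and
$\ell\le\sqrt{2/3}\,\ln(1/a_1)$.  Equation (\ref{dist}) now yields
\begin{gather}
Y_0\le2\delta\left[1-(2-\delta)S_\Lambda\right]
+\epsilon\left(2+\tfrac43\ln\frac1{a_1}\right),\nonumber\\
\hat v^2\le\left(\sqrt{Y_0/S_\Lambda}+\epsilon\right)^2+\tfrac43\rho_{r0},
\qquad \hat F\le\hat v/S_\Lambda.
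\label{delta}
\end{gather}

For the numbers, take $H_\Lambda^{-1}=14.55$ Gyr and
$\Omega\equiv\rho_{d0}+\rho_{r0}=0.32$ \cite{SPT}, with
$\rho_{r0}\le10^{-4}$ and $a_1=1/1091$.  Assume also that
$\epsilon\le2.5\times10^{-5}$.  The $\Lambda$CDM value is $1.8\times10^{-5}$,
so this allows the dark energy to have been over 40\% of the total at last
scattering.  For dust alone and $a_1=0$,
\begin{equation}
S_\Lambda=\frac{1}{3(1-\Omega)}
\left[1-\frac{\Omega\,\mathrm{artanh}\sqrt{1-\Omega}}{\sqrt{1-\Omega}}\right]
\approx0.26743.
\end{equation}
Radiation lowers this by at most $\rho_{r0}/(7\Omega^{3/2})<10^{-4}$, and the
cutoff at $a_1$ by less than $10^{-13}$, so $0.267<S_\Lambda<0.2675$.

The table gives the upper bounds (\ref{delta}), admissible choices of $F$ and
$v$, and the lower bound (\ref{closed}) with $H=1-\delta$ and $\rho_d=0.32$.
Each row also holds for all smaller $\delta$.  No numerical integration is
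involved.

\begin{center}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{ccccccc}
$\delta$ & $Y_0$ & $\hat v$ & $F$ & $v$ & $H_\Lambda t_c$ & $t_c$ in Gyr\\
\hline
0.01 & 0.00966 & 0.191 & 0.72 & 0.236 & 3.69 & 53\\
0.02 & 0.01914 & 0.269 & 1.01 & 0.329 & 2.34 & 34\\
0.03 & 0.02873 & 0.329 & 1.24 & 0.400 & 1.81 & 26\\
\end{tabular}
\end{center}

The combined microwave background data give
$H_\Lambda=67.19\pm0.38$ km/s/Mpc \cite{SPT}.  The inverse distance ladder,
which assumes a smooth $H(z)$ but no dark energy model, gives
$H_0=67.19^{+0.66}_{-0.64}$ km/s/Mpc \cite{DES}.  Treating the errors as
independent, $\delta=0\pm0.011$, so $\delta\le0.02$ is roughly a one-sided 95\%
limit.  With it, every convex potential leaves more than 34 Gyr.

That confidence level is only an estimate, since the two measurements share a
sound horizon calibration and I have made no joint likelihood analysis.  Other
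data combinations are more permissive.  For example, a fit of the linear model
to supernovae and baryon oscillations alone gives a slope of
$(1.1\pm0.3)H_0^2$ \cite{VRW}.  Equations (\ref{closed}) and (\ref{delta}) can
be reevaluated for other limits on $\delta$.

The same data bound the lifetime for $\mu>0$.  Neither $W/S$ nor $S/a^3$
decreases, and $\frac{d}{dt}(fS-W)=\mu^2(W/S)(S/a^3)^2\dot S$.  For $t\le t_0$
this gives
\begin{equation}
1\le W/S\le f\le(1+\mu^2S_0^2)\,W/S.
\end{equation}
Since $0\le3HS\le a^3$ in the past, $6HS\le2(3a^3-6HS)$, and therefore
\begin{align}
3\dot W-6HW&=f\,(3a^3-6HS)+6HS\,(f-W/S)\nonumber\\
&\le(3f-2W/S)(3a^3-6HS)
\le(1+3\mu^2S_0^2)\frac{W_0}{S_0}(3a^3-6HS).
\end{align}
Inserting this in Eqs.~(\ref{key}) and (\ref{vbar}), we get
\begin{equation}
\hat v\le\sqrt{1+3\mu^2S_0^2}\;\hat v\big|_{\mu=0},\qquad
\hat F\le(1+\mu^2S_0^2)\,\hat v/S_0.
\end{equation}
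Here $S_\Lambda\le S_0\le S_\Lambda/(1-\delta)$, the second inequality because
$H/\tilde H\ge H_0/H_\Lambda$.

For example, take $\mu=2H_\Lambda$, which is about the axion mass in the
best-fit model of \cite{LQT}, and $\delta\le0.02$.  Then $0.267<S_0<0.273$,
$\hat v\le0.371$, and $\hat F\le1.81$.  We may use $H=0.98$, $\rho_d=0.32$,
$v=0.371$, and $b=0.89$, which give $c_0=1.4616$, $k=1.8134$,
$\alpha_+=1.0276$, and $\alpha_-=0.5936$.  At $\theta=1.78$ the right side of
Eq.~(\ref{eta}) is $1.561-1.547>0$.  Hence $t_c>0.98/H_\Lambda>14$ Gyr.

\section{Upper limits from the past expansion}

Page's upper limits \cite{Page,Page2} rest on an assumption that our
observations are typical when observers formed by vacuum fluctuations are
counted.  Classical upper limits have been given for particular potentials
\cite{WKLS,STT}.  The argument of Sec.~II gives a classical limit for every
concave potential, provided that the dark energy has changed at all.

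Suppose that every eigenvalue of the Hessian is at most $-\mu^2\le0$, that
$p=0$, and that $X_0>0$.  Then Eq.~(\ref{hess}) reverses, and with it
Eq.~(\ref{key}), so $Wv^2\ge X$.  Consequently $X/A$ never decreases, and
$v\ge\bar v$ in the future.  Now $\dot Z\le G(Z)$, so $H$ stays no larger than
in the parabolic model, where it reaches $-\infty$ after a time $T_\mu$.  Hence
$t_c\le T_\mu$, again with equality for the parabola.

To see that this time is finite, note that $v\ge\bar v\ge\bar v_0$ by
Eq.~(\ref{sigma}), and that this applies to the parabolic model too.  Then
$\dot H\le-\frac32\bar v_0^2$, so $a$ reaches a maximum $a_m$ within a time
$2H_0/(3\bar v_0^2)$.  Afterwards put $u=3\ln(a_m/a)$.  Since $a^3\bar v$
increases, $\bar v\ge\bar v_0e^u$ and $\ddot u\ge\frac92\bar v_0^2e^{2u}$.  Thus
$\dot u^2\ge\frac92\bar v_0^2(e^{2u}-1)$, and
$\int_0^\infty(e^{2u}-1)^{-1/2}du=\pi/2$ gives
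\begin{equation}
t_c\le T_\mu\le\frac{2H_0}{3\bar v_0^2}+\frac{\pi}{3\sqrt2\,\bar v_0}.
\end{equation}

The first application in Sec.~IV reverses as well.  Under the same conditions,
a universe with a concave potential, whose distances are nowhere larger than
those of a linear model, lasts no longer than that model.  With Page's
parameters and his tabulated value for $w_0=-0.95$ \cite{Page}, for instance,
such distances would leave at most 64 Gyr.  None of this excludes a true
cosmological constant, for which $X_0=0$.

\section{Conclusions}

For a flat, homogeneous, classical universe whose dark energy consists of
minimally coupled canonical scalars with tachyonic masses at most $\mu$, the
past expansion determines a sharp lower limit $T_\mu$ on the future lifetime.
If the potential is also concave and the fields started at rest, it determines
both sides of
\begin{equation}
T_\mu\le t_c\le T_{\mu=0}.
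\end{equation}
With the fiducial parameters and the two conditions on the past in Sec.~IV,
and with $H_0\ge0.98H_\Lambda$, the explicit limits are
\begin{equation}
t_c>34\ \mathrm{Gyr}\quad(\mu=0),\qquad
t_c>14\ \mathrm{Gyr}\quad(\mu\le2H_\Lambda).
\end{equation}
These two numbers are not themselves optimal, since the reduction to $\delta$
and the closed forms each lose something.  Even so, the first exceeds the 24 to
30 Gyr that followed from earlier 95\% constraints on one field in a linear
potential, and it holds for every convex potential of any number of fields.

\end{document}
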